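# Gaussian fluctuations of maximal points in arbitrary monotone regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^d$ be a cone which is either polyhedral or has a smooth, positively curved cross-section. Let $A$ be any set of finite volume which is convex for the order induced by $K$. We consider the number $M$ of $K$-maximal points in a Poisson or binomial sample from $A$. We show that $\operatorname{Var}M$ is comparable to $\mathbb EM$ and that $M$ is within $O((\mathbb EM)^{-\gamma})$ of a normal law, with constants independent of $A$. No regularity of $\partial A$ is assumed. For polyhedral cones we obtain the optimal exponent $\gamma=1/2$, whereas this exponent fails for the light cone when $d\ge5$. For every bounded $A$ the central limit theorem holds, and we find the surface order limits of the mean and the variance. Stabilization is replaced by a Hardy-type inequality, which we derive from the strong maximal theorem for polyhedral cones and from oscillatory integrals for smooth cones.

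## 1. Main results

### 1.1. Introduction

Let $K\subset\mathbb R^d$, $d\ge2$, be a closed convex cone which has interior points and contains no line. Write $x\preceq z$ if $z-x\in K$, and put $Q_x:=x+K$. A point $x$ of a finite set $\mathcal X$ is *maximal* if $Q_x$ contains no other point of $\mathcal X$. We denote the number of maximal points by $M(\mathcal X)$. For the orthant these are the Pareto points, and for the light cone they are the maximal elements of a causal set [9].

When $\mathcal X$ is sampled from a region $A$, the statistic $M$ is governed by the boundary of $A$. Its limit theory has been developed one type of boundary at a time. Yukich [27] placed $M$ in a general theory of surface order statistics. He obtained variance asymptotics and a central limit theorem when the upper boundary is a $C^1$ graph with slopes bounded away from $0$ and $-\infty$, and he noted that even a quarter circle needs separate treatment. Lachièze-Rey, Schulte and Yukich [18] removed the logarithmic factor from the rate of convergence. For the cube the mean and variance have order $(\log n)^{d-1}$ [6, 1]. Asymptotic normality is shown in [7, 2], and Bhattacharjee and Molchanov [8] found the optimal rate for Poisson input. The simplex is treated in [15] and planar regions in [13, 3, 5].

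Each of these central limit theorems uses a model for the boundary, and the order of the variance is unstable under small changes of $A$; see the discussion in [8]. We ask whether monotonicity of $A$ alone forces Gaussian fluctuations. Pardon [21] answered the analogous question for convex hulls in planar convex sets.

We give a positive answer in all dimensions, for polyhedral cones and for smooth cones. The regions may have flat faces, cusps, fractal staircases or lightlike boundaries. There is then no uniform radius of stabilization, and one point may dominate a large share of the maximal points. We show instead that the order relation, restricted to the layer where maximal points occur, defines a bounded operator on $L^p$ for some $p>2$ (Theorem 3.1). The limit theory follows from this inequality.

### 1.2. General results

Put $[x,z]:=Q_x\cap(z-K)$. We write $x\sim z$ if $x$ and $z$ are comparable and $x\parallel z$ otherwise. Lebesgue measure is denoted by $|\cdot|$. A Borel set $A$ is *monotone* if
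$$[x,z]\subset A\qquad\text{for all }x,z\in A .$$
For the orthant, the region between the graphs of any two coordinatewise nonincreasing functions is monotone. For the light cone, the monotone sets are the causally convex sets.

We call $K$ *smooth* if $d\ge3$ and $K$ has a bounded cross-section whose boundary is $C^\infty$ with positive Gauss curvature. Throughout, $K$ is polyhedral or smooth, $A$ is monotone with $0<|A|<\infty$, and $\kappa$ is a probability density on $A$ with $\sup_A\kappa\le a\inf_A\kappa$. Unless stated otherwise, the constants $c,C\in(0,\infty)$ and those implicit in $\asymp$ depend only on $K$ and $a$.

Let $\mathcal P_\lambda$ be a Poisson process with intensity measure $\mu:=\lambda\kappa\,dx$, and let $\mathcal X_n$ consist of $n$ independent points with density $\kappa$. Put
$$v(x):=\mu(Q_x),\qquad m=m_\lambda:=\mathbb EM(\mathcal P_\lambda)=\int e^{-v}\,d\mu .$$
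We write $d_{\rm Kol}(F)$ for the Kolmogorov distance between $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ and the standard normal.

**Theorem 1.1** (Variance order). *For all $\lambda>0$,*
$$c\,m_\lambda\le\operatorname{Var}M(\mathcal P_\lambda)\le C\,m_\lambda .$$
*For $n\ge2$,*
$$|\mathbb EM(\mathcal X_n)-m_n|\le \frac{Cm_n}n,\qquad|\operatorname{Var}M(\mathcal X_n)-\operatorname{Var}M(\mathcal P_n)|\le \frac{Cm_n^2}n.\tag{1.1}$$
*In particular, there is $c_0=c_0(K,a)>0$ such that $\operatorname{Var}M(\mathcal X_n)\asymp m_n$ whenever $m_n\le c_0n$.*

For fixed $\kappa$ we have $m_n/n\to0$, since $v>0$ at every density point of $A$. The last condition therefore holds for large $n$.

**Theorem 1.2** (Rate of normal convergence). *There is $\gamma=\gamma(K)>0$, with $\gamma=1/2$ for polyhedral $K$, such that for all $\lambda>0$*
$$d_{\rm Kol}(M(\mathcal P_\lambda))\le C\,m_\lambda^{-\gamma}.$$
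*Likewise $d_{\rm Kol}(M(\mathcal X_n))\le Cm_n^{-\gamma}$ whenever $m_n\le c_0n$. If $A$ is bounded and $\kappa$ is fixed, then $m_\lambda\to\infty$, so both statistics are asymptotically normal.*

To describe the limits, let $A$ be bounded and put $A^\downarrow:=A-K$. The boundary of $A^\downarrow$ is a Lipschitz graph. Its outer unit normal $\nu$ exists almost everywhere and lies in the dual cone $K^*$. Let $\partial^+A$ be the set of points of $\partial A^\downarrow$ near which $A$ and $A^\downarrow$ coincide. Put
$$\theta(\nu):=|\{y\in K:\nu\cdot y\le1\}|,$$
which is finite exactly when $\nu\in\operatorname{int}K^*$. The Mecke formula gives
$$\operatorname{Var}M(\mathcal P_\lambda)=m+\iint\operatorname{cov}\,d\mu\,d\mu,\qquad \operatorname{cov}(x,x'):=\mathbf 1\{x\parallel x'\}e^{-\mu(Q_x\cup Q_{x'})}-e^{-v(x)-v(x')}.\tag{1.2}$$
Let $\operatorname{cov}_\nu$ be the same function for Lebesgue measure on $\mathbb H_\nu:=\{x:\nu\cdot x\le0\}$. Define
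$$\sigma^2(\nu):=\int_0^\infty\Big[e^{-\theta(\nu)r^d}+\int_{\mathbb H_\nu}\operatorname{cov}_\nu(-r\nu,x')\,dx'\Big]dr\tag{1.3}$$
when $\theta(\nu)<\infty$, and $\sigma^2(\nu):=0$ otherwise.

**Theorem 1.3** (Surface order asymptotics). *Let $A$ be bounded and let $\kappa$ be continuous on its closure. Then*
$$\lim_{\lambda\to\infty}\lambda^{-(d-1)/d}\,\mathbb EM(\mathcal P_\lambda)=\Omega:=\Gamma(1+1/d)\int_{\partial^+A}\theta(\nu)^{-1/d}\kappa^{(d-1)/d}\,d\mathcal H^{d-1},$$
$$\lim_{\lambda\to\infty}\lambda^{-(d-1)/d}\operatorname{Var}M(\mathcal P_\lambda)=\int_{\partial^+A}\sigma^2(\nu)\kappa^{(d-1)/d}\,d\mathcal H^{d-1}\in[c\Omega,C\Omega].$$
*The same limits hold for $\mathcal X_n$.*

**Remarks.**

(i) (*Optimality*.) By Chebyshev's inequality, an integer-valued variable with variance $\sigma^2\ge1$ has an atom of size at least $c/\sigma$. So the rate $m^{-1/2}$ cannot be improved. For the same reason, along any sequence of regions and intensities, $M(\mathcal P_\lambda)$ is asymptotically normal if and only if $m\to\infty$.

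(ii) (*Comparison with [27, 18, 8]*.) Sloped $C^1$ boundaries and the cube are both special cases of Theorems 1.1 and 1.2. These theorems also apply when $\Omega=0$, where the variance is of smaller than surface order.

(iii) (*Other cones*.) Our exponent for smooth cones is small, and we do not know the best one; Theorem 2.1 gives an upper bound. We do not treat cones which are neither polyhedral nor smooth. The proofs apply to any cone for which Theorem 3.1 holds with some $p_0>2$.

## 2. Applications

### 2.1. Pareto points

**Corollary 2.1.** *Let $K=[0,\infty)^d$, and let $A$ and $\kappa$ be as in Theorem 1.3. Then*
$$\Omega=(d!)^{1/d}\,\Gamma(1+1/d)\int_{\partial^+A}(\nu_1\cdots\nu_d)^{1/d}\kappa^{(d-1)/d}\,d\mathcal H^{d-1}.$$
*If $\Omega>0$, then $\operatorname{Var}M(\mathcal X_n)/\mathbb EM(\mathcal X_n)$ converges to a positive constant depending only on $d$, and $d_{\rm Kol}(M(\mathcal X_n))$ has exact order $n^{-(d-1)/2d}$.*

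This includes the spherical boundaries left aside in [27]. The formula for the mean extends Devroye's planar result [13] and that of [27] to all bounded monotone regions.

### 2.2. Causal sets

Let $K=\{(y_0,y'):y_0\ge|y'|\}$, $d\ge3$, and let $\omega_{d-1}$ be the volume of the unit ball of $\mathbb R^{d-1}$.

**Corollary 2.2.** *Let $A$ and $\kappa$ be as in Theorem 1.3. Then*
$$\Omega=(d/\omega_{d-1})^{1/d}\,\Gamma(1+1/d)\int_{\partial^+A}(\nu_0^2-|\nu'|^2)^{1/2}\kappa^{(d-1)/d}\,d\mathcal H^{d-1}.$$
*If $\Omega>0$, the ratio of variance to mean converges to a positive constant depending only on $d$.*

For constant $\kappa$ the integral is proportional to the Lorentzian area of the future boundary. For smooth spacelike boundaries the mean is computed in [10]. Lightlike boundaries give $\Omega=0$, and they can slow down the central limit theorem.

**Theorem 2.1.** *Let $d\ge5$, and let $\kappa$ be uniform on $A=\{-y:y\in K,\ y_0\le1\}$. For large $\lambda$,*
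$$d_{\rm Kol}(M(\mathcal P_\lambda))\ge c\,m^{-1/(d-2)}(\log m)^{-(d-1)/(d-2)}.$$
*Thus $\gamma\le1/(d-2)<1/2$ for the light cone.*

### 2.3. Volume estimators

Let $A\subset K$ be unknown, with $[0,z]\subset A$ for all $z\in A$. We observe a Poisson process $\mathcal P$ of known constant intensity $s$ on $A$, and put
$$\widehat V:=\Big|\bigcup_{z\in\mathcal P}[0,z]\Big|+\frac{M(\mathcal P)}s .$$
Estimators of this type are studied in [22, 19], where they are shown to be unbiased and their variance is computed. Our results give confidence intervals with no assumption on the frontier.

**Theorem 2.2.** *With $m=\mathbb EM(\mathcal P)$, we have $\mathbb E\widehat V=|A|$, $\operatorname{Var}\widehat V=m/s^2$ and $d_{\rm Kol}(\widehat V)\le Cm^{-\gamma}$. If $A$ is bounded, then $s(\widehat V-|A|)/\sqrt{M(\mathcal P)}$ converges in law to $N(0,1)$ as $s\to\infty$.*

## 3. Auxiliary results

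Dilations preserve the order, so here and in Section 4 we assume that the density of $\mu$ lies between $1$ and $a$ on $A$. Then
$$|[x,z]|\le v(x)\qquad\text{for }x\preceq z\text{ in }A.\tag{3.1}$$
The set $W_t:=\{x\in A:v(x)\le t\}$ plays the role of the wet part in [4]. It contains $A\cap Q_x$ whenever it contains $x$. On $W_t$ define
$$U_tf(x):=\int_{Q_x}f\,d\mu,\qquad S_t:=U_t+U_t^* .$$
Thus $S_t$ has kernel $\mathbf 1\{x\sim y\}$.

**Theorem 3.1** (Hardy-type inequality). *If $K$ is polyhedral, then for all $p\in(1,\infty)$ and $t>0$,*
$$\|S_t\|_{L^p(W_t,\mu)\to L^p(W_t,\mu)}\le C_p\,t.$$
*If $K$ is smooth, there is $p_0=p_0(K)>2$ such that this holds for $p_0/(p_0-1)\le p\le p_0$.*

### 3.1. Polyhedral cones

Let $f\ge0$ vanish off $W_t$, let $x\in W_t$, and put $D:=(A\cap Q_x)-x$. Then $|D|\le t$. If $y\in D\cap\operatorname{int}K$, every $w\in[y/2,y]$ lies in $D$ and satisfies $y\preceq2w$ and $|[0,w]|\le|[0,y]|$. Hence
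$$1\le2^d\int_D\frac{\mathbf 1\{y\in[0,2w]\}}{|[0,w]|}\,dw .$$
Multiplying by $f(x+y)$ and integrating over $y\in D$ gives
$$U_tf(x)\le4^da\,t\sup_{w\in\operatorname{int}K}\frac1{|[0,w]|}\int_{[0,w]}f(x+y)\,dy.\tag{3.2}$$

Write $K=\{y:\ell_i(y)\ge0\text{ for all }i\}$, with finitely many nonzero linear $\ell_i$. Put $\Pi:=\{y:|\ell_i(y)|\le\ell_i(w)\text{ for all }i\}$. Then $[0,w]$ lies in $\Pi$ and is a translate of $\Pi/2$. Choose $d$ of the functionals $\ell_i/\ell_i(w)$ with the largest absolute determinant, and let $\Pi'$ be the parallelepiped defined by the corresponding $d$ inequalities. Cramer's rule gives $\Pi\subset\Pi'\subset d\,\Pi$.

The supremum in (3.2) is therefore at most $(2d)^d$ times a finite sum of strong maximal functions, one for each basis chosen from the $\ell_i$. These are bounded on $L^p$ for every $p>1$ [16]. This bounds $U_t$, and duality bounds $U_t^*$. ∎

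### 3.2. Smooth cones

Choose coordinates in which $K=\{y=y_0(1,\hat y):y_0\ge0,\ \hat y\in B\}$, where $B$ is the cross-section. Since $\partial B$ is smooth and positively curved, there is a smooth function $\varphi$ on a convex neighborhood of $B$ which has negative definite Hessian and vanishes on $\partial B$. Put
$$\Phi(y):=y_0^2\,\varphi(\hat y),\qquad\langle y,w\rangle:=D\Phi(w)y\quad(y,w\in K),$$
with $\langle y,0\rangle:=0$. For the light cone one may take $\Phi$ to be the Minkowski form. In general the bracket is linear only in its first argument, and $\langle y,y\rangle=2\Phi(y)$.

**Lemma 3.1.** *For $y,w\in K$,*
$$\langle y,w\rangle\asymp y_0w_0\big(\varphi(\hat y)+\varphi(\hat w)+|\hat y-\hat w|^2\big)\asymp\langle w,y\rangle,\tag{3.3}$$
$$\Phi(y+w)\asymp\Phi(y)+\Phi(w)+\langle y,w\rangle.\tag{3.4}$$
*In particular, $\Phi$ and $\langle\cdot,w\rangle$ are increasing on $K$. There is $\varepsilon>0$ such that, for $w\in\operatorname{int}K$,*
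$$\langle y,w\rangle\le\varepsilon\Phi(w)\ \Longrightarrow\ y\preceq w.\tag{3.5}$$
*Finally, $|[0,w]|\asymp\Phi(w)^{d/2}$.*

*Proof.* Differentiation gives $\langle y,w\rangle=y_0w_0\big(2\varphi(\hat w)+\nabla\varphi(\hat w)\cdot(\hat y-\hat w)\big)$. Taylor's formula gives
$$\nabla\varphi(\hat w)\cdot(\hat y-\hat w)-\varphi(\hat y)+\varphi(\hat w)\asymp|\hat y-\hat w|^2.\tag{3.6}$$
This proves (3.3). Applying (3.3) to both terms of $2\Phi(y+w)=\langle y,y+w\rangle+\langle w,y+w\rangle$ gives (3.4).

For the remaining claims take $w_0=1$ and put $\delta:=\varphi(\hat w)$. Under the hypothesis of (3.5), we have $y_0\le C\varepsilon$ by (3.3). With $r:=y_0/(1-y_0)$,
$$w-y=(1-y_0)\big(1,\hat w+r(\hat w-\hat y)\big).$$
By Taylor's formula and (3.6),
$$\varphi(\hat w+r(\hat w-\hat y))\ge\delta-Cr\big(\varphi(\hat y)+|\hat y-\hat w|^2\big)\ge(1-C\varepsilon)\delta .$$
This is positive for small $\varepsilon$, so $w-y\in K$.

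Thus $[0,w]$ lies between the subsets of $K$ on which $\langle\cdot,w\rangle\le\varepsilon\delta$ and $\langle\cdot,w\rangle\le2\delta$. Its volume is therefore comparable to
$$\int_B\Big(\frac{\delta}{\delta+\varphi(\hat y)+|\hat y-\hat w|^2}\Big)^d d\hat y .$$
Since $\varphi\asymp\operatorname{dist}(\cdot,\partial B)$ on $B$, the denominator is at most $s$ on a set of volume $O(s^{d/2})$. For $s=C\delta$ this volume is at least $c\delta^{d/2}$. Summing over dyadic $s\ge\delta$ shows that the integral is comparable to $\delta^{d/2}$. ∎

We need an $L^2$ bound for a relation somewhat wider than comparability. Put
$$\Sigma:=\{y-w:y,w\in K,\ \Phi(y+w)\le1\}.$$

**Lemma 3.2.** *Let $E$ be a measurable set such that $\Phi(z-x)\le s^2$ for all $x\preceq z$ in $E$. Then the kernel $\mathbf 1\{z-x\in s\Sigma\}$ has norm at most $Cs^d$ on $L^2(E,dx)$.*

*Proof.* By scaling and monotone convergence we may assume that $s=1$ and that $E$ is bounded.

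At $y=(1,\hat y)$, in the basis consisting of $y$ and the last $d-1$ coordinate vectors, the Hessian of $\Phi$ has determinant
$$\det D^2\varphi\cdot\big(2\varphi-\nabla\varphi^{T}(D^2\varphi)^{-1}\nabla\varphi\big).$$
This does not vanish for $\hat y$ in or near $B$. Let $\chi(y)\ge0$ be a smooth function of $\hat y$, equal to $1$ near $B$ and supported where the Hessian is nondegenerate. Set $\chi(y):=0$ for $y_0\le0$.

We first show that for real $\omega\ne0$, convolution with $\chi e^{i\omega\Phi}$ has norm at most $C|\omega|^{-d/2}$ on $L^2$ of any bounded set. By homogeneity we may take $\omega=\pm1$. Use a smooth dyadic partition of unity in $y_0$. The piece with $y_0\le2$ is integrable. The $k$th piece has Fourier transform
$$2^{kd}\int\chi(y)\psi(y_0)\exp\big(i4^k(\pm\Phi(y)-2^{-k}\xi\cdot y)\big)\,dy ,$$
where $\psi$ is a fixed bump function on $(0,\infty)$. A smooth phase with nondegenerate Hessian gives the decay $(4^k)^{-d/2}$, uniformly over linear perturbations of the phase [25, Chapter VIII, §3.1]. So this transform is $O(1)$. Since $|\nabla\Phi|\asymp1$ on the support, integration by parts shows that it is $O(2^{-k})$ unless $|\xi|\asymp2^k$. The partial sums thus have uniformly bounded Fourier transforms, and only finitely many pieces act on a bounded set. The claim follows.

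We pass to a positive kernel by analytic continuation, in the manner of complex interpolation. For $f,g\in L^2(E)$ and $\operatorname{Re}\zeta\ge0$, put
$$F(\zeta):=\zeta^{d/2}\iint_{E\times E}\chi(z-x)\,e^{\zeta(\Phi(z-x)-1)}f(x)g(z)\,dx\,dz .$$
Where $\chi(z-x)\ne0$, either $x\preceq z$ or $\Phi(z-x)<0$. In both cases $\Phi(z-x)\le1$. Hence $F$ is analytic in the right half-plane, continuous up to its boundary, and of polynomial growth. On the imaginary axis $|F|\le C\|f\|_2\|g\|_2$. By the Phragmén–Lindelöf theorem the same bound holds at $\zeta=1$. So the kernel $(\chi e^\Phi)(z-x)$ is bounded on $L^2(E)$.

It remains to show that
$$\mathbf 1_\Sigma(u)\le\mathbf 1\{|u|\le C\}+C(\chi e^\Phi)(u)+C(\chi e^\Phi)(-u).$$
Let $u=y-w$ with $\Phi(y+w)\le1$, and assume by symmetry that $y_0\ge w_0$. Then
$$u=u_0(1,\hat y)+(0,h),\qquad h:=w_0(\hat y-\hat w),$$
and $|h|\le C$ by (3.3) and (3.4). If $u_0$ is bounded by a large constant, then so is $|u|$. Otherwise $\chi(u)=1$, and (3.6) gives
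$$\Phi(u)\ge u_0\nabla\varphi(\hat y)\cdot h-C|h|^2\ge-Cy_0w_0\big(\varphi(\hat w)+|\hat y-\hat w|^2\big)-C\ge-C.\qquad∎$$

To go beyond $L^2$, define the height of $y\in A^\downarrow$ by
$$H(y):=\sup\{\Phi(z-y):z\in A^\downarrow\cap Q_y\}.$$
This function is decreasing, hence measurable, and Lemma 3.2 applies to $E=\{H\le s^2\}$. The next lemma shows that points which dominate a large set contribute little. Such a point can be reached through many disjoint height levels, and we sum over the choices of levels. The argument is related to hole filling [26].

**Lemma 3.3.** *Let $W$ be a bounded Borel subset of $\{H\le1\}$. Put $Pf(z):=\int_W\mathbf 1\{x\preceq z\}f(x)\,dx$ and $g:=P1$. There is $\delta=\delta(K)>0$ such that for all $R\ge1$,*
$$\int_{W\cap\{g>R\}}(Pf)^2\,dz\le CR^{-\delta}\int_Wf^2\,dx .$$

*Proof.* We may assume $f\ge0$. Fix $z\in W$ with $g(z)>R$, and put $\mathcal L:=\{z-x:x\in W,\ x\preceq z\}$. Let $\mathcal C\subset K$ be the closed convex hull of $\mathcal L$, and let $e$ be its centroid. For $b\in\mathcal C$ we have $e-(b-e)/d\in\mathcal C$. Hence $\mathcal C\subset[0,(d+1)e]$, and Lemma 3.1 gives $\Phi(e)\ge cR^{2/d}$.

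*Step 1. There are constants $\varepsilon_0\le1\le\Lambda$ such that, if $b\in\mathcal C$ and $u:=1/\Phi(b)\le\varepsilon_0$, then*
$$u\le H(z-h)\le\Lambda u\qquad\text{for all }h\in[ub,2ub].\tag{3.7}$$

The lower bound holds because $\Phi(h)\ge\Phi(ub)=u$. For the upper bound, let $w\in K$ satisfy $z-h+w\in A^\downarrow$. Take $l=z-x\in\mathcal L$ and put $q:=l+w$. If $\Phi(q)>2\langle h,q\rangle/\varepsilon$, then $h\preceq q/2$ by (3.5). In that case $(z-h+w)-x\succeq q/2$, so $\Phi(q)\le4H(x)\le4$. In all cases, by (3.3) and (3.4),
$$\langle l,w\rangle\le C\Phi(q)\le C\big(1+\langle l,h\rangle+\langle h,w\rangle\big).$$
The two outer expressions are affine in $l$, so the inequality between them also holds with $b$ in place of $l$. Moreover,
$$\langle h,w\rangle\le2u\langle b,w\rangle,\qquad\langle b,h\rangle\le C\langle h,b\rangle\le C.\tag{3.8}$$
For small $\varepsilon_0$ we conclude that $\langle w,b\rangle\le C=Cu\Phi(b)$. By (3.5), $w\preceq Cub$, so $\Phi(w)\le Cu$. This proves (3.7).

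*Step 2. Intermediate levels.* Put $u_j:=\varepsilon_0(2\Lambda)^{-j}$ and $E_j:=\{u_j\le H\le\Lambda u_j\}$ for $j\ge1$. The sets $E_j$ are disjoint. There is an integer $J\ge0$, depending only on $R$ and $K$, such that $J\ge c\log R-C$ and $1/u_j\le\Phi(e)$ for $1\le j\le J$.

Fix $l=z-x\in\mathcal L$. Since $\Phi(l)\le1$, the segment from $l$ to $e$ contains points $b_1,\dots,b_J$, in this order, with $\Phi(b_j)=1/u_j$. From $l\preceq(d+1)e$ we get $l\preceq(d+1)b_j$, and hence $b_i\preceq(d+1)b_j$ for $i\le j$. By Step 1 and Lemma 3.1,
$$Y_j:=z-[u_jb_j,2u_jb_j]\subset E_j,\qquad|Y_j|\ge c_1u_j^{d/2}.$$
Let $y_j=z-h_j\in Y_j$. Then $\Phi(h_j)\le4u_j$. By (3.8), $\langle l,h_j\rangle\le C$, and $\langle h_i,h_j\rangle\le Cu_i$ for $i<j$. Now (3.4) gives a constant $C_1\ge\sqrt\Lambda$ such that
$$y_j-x\in C_1\Sigma,\qquad y_j-y_i\in C_1\sqrt{u_i}\,\Sigma\ \ (i<j),\qquad z-y_j\in C_1\sqrt{u_j}\,\Sigma.\tag{3.9}$$
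Also $H(z)\le H(y_j)\le\Lambda u_j$.

*Step 3. Summation.* Put $u_0:=1$ and $E_0:=W$. For $0\le j\le J$ define
$$T_jf(y'):=\mathbf 1\{H(y')\le\Lambda u_j\}\,u_j^{-d/2}\int_{E_j}\mathbf 1\{y'-y\in C_1\sqrt{u_j}\,\Sigma\}f(y)\,dy .$$
Lemma 3.2 gives $\|T_jf\|_2\le C_2\|f\mathbf 1_{E_j}\|_2$. By Step 2, for every choice of $1\le j_1<\dots<j_k\le J$,
$$T_{j_k}\cdots T_{j_1}T_0f\ge c_1^k\,Pf\qquad\text{on }W\cap\{g>R\}.$$
Square this, integrate, and sum over $j_k$, then over $j_{k-1}$, and so on. Since $E_1,\dots,E_J$ are disjoint, we obtain
$$\binom Jk c_1^{2k}\int_{W\cap\{g>R\}}(Pf)^2\le C_2^{2k+2}\|f\|_2^2 .$$
Put $C_3:=\max(1,C_2^2/c_1^2)$ and $k:=\lfloor J/(3C_3)\rfloor$. Then $\binom Jk\ge(3C_3)^k$, so the integral is at most $C_2^2\,3^{-k}\|f\|_2^2\le CR^{-\delta}\|f\|_2^2$. ∎

*Proof of Theorem 3.1 for smooth $K$.* If $x\in A$, then $A^\downarrow\cap Q_x\subset A$. By (3.1) and Lemma 3.1, $H\le Ct^{2/d}$ on $W_t$. After a dilation and an exhaustion, it suffices to bound $P$ and $P^*$ for bounded sets $W\subset\{H\le1\}$ on which $P^*1\le C$.

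Both operators are bounded on $L^2$ by Lemma 3.2, and $P^*$ and $\mathbf 1\{g\le1\}P$ are bounded on $L^\infty$. For $k\ge0$, the operator $\mathbf 1\{2^k<g\le2^{k+1}\}P$ has norm at most $2^{k+1}$ on $L^\infty$ and at most $C2^{-k\delta/2}$ on $L^2$. By the Riesz–Thorin theorem its norm on $L^p$ is at most $C2^{k(p-2-\delta)/p}$. These norms are summable for $2\le p\le p_0:=2+\delta/2$. The conjugate exponents follow from the symmetry of $S_t$. ∎

### 3.3. Integrals over trees

For polyhedral $K$ put $p_0:=3$. Define
$$d\rho:=e^{-v/10}d\mu,\qquad k(x,y):=\mathbf 1\{x\sim y\}+\frac1m,\qquad Sf(x):=\int k(x,y)f(y)\,d\rho(y),\qquad G:=S1 .$$
For a tree on $r\le10$ vertices, the *tree integral* is $\int\prod k(x_i,x_j)\,d\rho^r$, the product being over its edges.

**Lemma 3.4.** *We have $\mu(W_t)\le Ct^2m$ for $t\ge1$, and $\int(1+v)^2d\rho+\int G^{p_0}d\rho\le Cm$. Moreover, for $R\ge1$:*

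(a) *The tree integral of a path is at most $Cm$. If one vertex is restricted to $\{G>R\}$, it is at most $CmR^{2-p_0}$.*

(b) *Any tree integral with all vertices restricted to $\{G\le R\}$ is at most $CmR^9$.*

(c) *If $K$ is polyhedral, every tree integral is at most $Cm$.*

*Proof.* Let $1<v(x)\le t$, and fix $0\ne\xi\in K^*$. Choose $s$ so that $A\cap Q_x\cap\{z:\xi\cdot z\ge s\}$ has $\mu$-measure $1$. This set lies in $W_1$, so $S_t\mathbf 1_{W_1}(x)\ge1$. Theorem 3.1 with $p=2$ gives $\mu(W_t)\le Ct^2\mu(W_1)\le Ct^2m$. Hence $\int(1+v)^2d\rho\le Cm$.

Let $p$ be as in Theorem 3.1. Splitting according to $j-1<v(x)\le j$, we find
$$\int\Big|\int_{Q_x}f\,d\rho\Big|^pd\rho(x)\le\sum_{j\ge1}e^{-(j-1)/10}(Cj)^p\int|f|^pe^{-pv/10}d\mu\le C\int|f|^pd\rho .$$
The same holds for the conjugate exponent, and so also for the adjoint operator. The constant kernel $1/m$ has norm $\rho(A)/m\le C$. Thus $S$ is bounded on $L^p(\rho)$, and $\|S^j1\|_{L^p(\rho)}\le Cm^{1/p}$ for $j\le10$.

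In particular $\rho\{G>R\}\le CmR^{-p_0}$. A path integral has the form $\int S^i1\cdot S^j1\,d\rho$, where the variable of integration is any chosen vertex. So (a) follows from Hölder's inequality. For (b), integrate out the leaves one at a time.

For (c), root the tree and integrate out all vertices except the root. The resulting function is a product of terms $Sf$, where each $f$ comes from a smaller rooted tree. By induction and Hölder's inequality, its $L^p(\rho)$ norm is at most $C_pm^{1/p}$ for every $p<\infty$. ∎

## 4. Proof of Theorem 1.1

Let $I_x(\mathcal X)$ be the indicator that no point of $\mathcal X\setminus\{x\}$ lies in $Q_x$. Let $D_z$ denote the add-one difference operator and put $D_{z,w}:=D_zD_w$. Let $N_z$ count the maximal points of $\mathcal P_\lambda$ below $z$, and let $N_{z,w}$ count those below both $z$ and $w$. For $M=M(\mathcal P_\lambda)$ and almost all $z,w$,
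$$D_zM=I_z-N_z,\qquad D_{z,w}M=N_{z,w}-\mathbf 1\{z\sim w\}I_zI_w .$$
Put $\mathcal D_1:=\mathbb E\int(D_zM)^2d\mu$ and $\mathcal D_2:=\mathbb E\iint(D_{z,w}M)^2d\mu^2$.

If $a_j$ is the variance of the $j$th chaos component of $M$, then $\operatorname{Var}M=\sum a_j$, $\mathcal D_1=\sum ja_j$ and $\mathcal D_2=\sum j(j-1)a_j$ [20, Chapter 18]. As in Schulte and Trapp [23], the Cauchy–Schwarz inequality gives
$$\frac{\mathcal D_1^2}{\mathcal D_1+\mathcal D_2}\le\operatorname{Var}M\le\mathcal D_1 .\tag{4.1}$$

Since $N_zI_z=N_z$, we have $(D_zM)^2=I_z-N_z+N_z(N_z-1)$. The Mecke formula yields
$$\mathcal D_1=\int(1-v)e^{-v}d\mu+\Theta,\qquad\Theta:=\iiint\mathbf 1\{x\parallel y,\ x\preceq z,\ y\preceq z\}\,e^{-\mu(Q_x\cup Q_y)}\,d\mu^3.\tag{4.2}$$
Similarly, $\mathcal D_2$ is bounded by a constant times three integrals, whose order constraints contain a spanning path on two, three and four vertices. In all these integrals the void probability is at most $e^{-v}$ evaluated at any one of the vertices. It is therefore at most the product of $e^{-v/10}$ over all the vertices. Lemma 3.4(a) gives $\mathcal D_1+\mathcal D_2\le Cm$.

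By (4.1), it remains to show that $\mathcal D_1\ge cm$. If $\int ve^{-v}d\mu\le m/2$, this follows from (4.2). Otherwise, Lemma 3.4 provides a constant $t\ge1$ such that $\int_{W_t}v\,d\mu\ge m/4$. Put
$$\Gamma_z:=\{x\in W_t:x\preceq z\},\qquad z\in W_t .$$
Then $\int_{W_t}\mu(\Gamma_z)\,d\mu(z)=\int_{W_t}v\,d\mu\ge m/4$.

We claim that two independent uniform points of $\Gamma_z$ are incomparable with probability $r\ge1/24$, whenever $|\Gamma_z|>0$. The set $E:=z-\Gamma_z$ contains $[0,y]$ whenever it contains $y$. Let $X,Y$ be independent and uniform on $E$. The substitution $y\mapsto y-x$ shows that
$$\frac{1-r}2=\mathbb P[X\preceq Y]=\mathbb P[X+Y\in E].$$
If $X\sim Y$ and $X+Y\in E$, then the smaller of $X$ and $Y$ lies in $E/2$. This set has relative volume $2^{-d}\le1/4$. Hence $(1-r)/2\le r+7/16$, which is the claim.

Finally, $(D_zM)^2\ge N_z(N_z-1)/2$. Therefore
$$2\mathcal D_1\ge\Theta\ge\frac{e^{-2t}}{24a^2}\int_{W_t}\mu(\Gamma_z)^2d\mu(z)\ge\frac{c\,m^2}{\mu(W_t)}\ge cm .$$

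For binomial input take $\lambda=n$. Writing $M=M(\mathcal X_n)$, we have
$$\mathbb EM=\int\Big(1-\frac vn\Big)^{n-1}d\mu,\qquad\mathbb EM(M-1)=\Big(1-\frac1n\Big)\iint_{x\parallel y}\Big(1-\frac{\mu(Q_x\cup Q_y)}n\Big)^{n-2}d\mu^2 .$$
For $0\le s\le n$ and $j=1,2$ we have $|(1-s/n)^{n-j}-e^{-s}|\le Ce^{-s/2}/n$. By Lemma 3.4, these two moments differ from their Poisson counterparts by at most $Cm_n/n$ and $Cm_n^2/n$, respectively. Since $m_n\ge1-e^{-n}$, this gives (1.1). ∎

## 5. Proof of Theorem 1.2

The rate of convergence follows from Theorem 1.1 and the next proposition. The case $m<1$ is trivial.

**Proposition 5.1.** *Let $m\ge1$ and $\vartheta\in\{0,1\}$, and put $F(\mathcal X):=M(\mathcal X)-\vartheta\int I_x(\mathcal X)\,d\mu(x)$. For Poisson or binomial input with $\operatorname{Var}F>0$,*
$$d_{\rm Kol}(F)\le\frac{Cm^{1-\gamma}}{\operatorname{Var}F}.$$
*Here $\gamma=1/2$ for polyhedral $K$, and $\gamma=(p_0-2)/(2p_0+5)$ for smooth $K$.*

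*Proof.* Let $n\ge\mu(A)$ be an integer. Let $X_1,\dots,X_n,X_1',\dots,X_n'$ be independent, each having law $\mu/n$ on $A$ and being absent with the remaining probability. For $n=\mu(A)$, the sample $X=(X_1,\dots,X_n)$ is binomial input. As $n\to\infty$ with $\mu$ fixed, it converges in total variation to Poisson input, and the first two moments of $F$ converge. So it suffices to prove the bound for $F(X)$, uniformly in $n$.

*Step 1. Stein's method.* We use a form of the bounds in [11, 17, 24] and include the short argument. Let $X^J$ be $X$ with $X_j$ replaced by $X_j'$ for $j\in J$. Put
$$\Delta_j:=F(X)-F(X^{\{j\}}),\qquad\widetilde\Delta_j:=F(X^{\{1,\dots,j-1\}})-F(X^{\{1,\dots,j\}}),$$
$$T_1:=\sum_j\widetilde\Delta_j\Delta_j,\qquad T_2:=\sum_j|\widetilde\Delta_j|\Delta_j .$$
We claim that
$$d_{\rm Kol}(F)\operatorname{Var}F\le\tfrac12\,\mathbb E|T_1-\mathbb ET_1|+2\,\mathbb E|T_2-\mathbb ET_2|.\tag{5.1}$$

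Normalize $F=F(X)$ to have mean $0$ and variance $1$, and write $F^j:=F-\Delta_j$. Interchanging $X_j$ and $X_j'$ exchanges $F$ and $F^j$ and reverses the signs of $\Delta_j$ and $\widetilde\Delta_j$. Telescoping therefore gives
$$\mathbb EFf(F)=\tfrac12\sum_j\mathbb E\,\widetilde\Delta_j\big(f(F)-f(F^j)\big).$$
In particular $\mathbb ET_1=2$. The interchange also shows that $\mathbb ET_2=0$.

Let $f$ be the bounded solution of $f'(w)-wf(w)=\mathbf 1\{w\le t\}-\mathbb P[N(0,1)\le t]$. Then $|f'|\le1$, $|wf(w)|\le1$, and $wf(w)$ is increasing [12, Lemma 2.3]. With $\psi(w):=wf(w)+\mathbf 1\{w>t\}$, it follows that
$$|f(F)-f(F^j)-f'(F)\Delta_j|\le\Delta_j\big(\psi(F)-\psi(F^j)\big).$$
A further interchange gives $|\mathbb Ef'(F)-\mathbb EFf(F)|\le\mathbb E|1-T_1/2|+\mathbb E\psi(F)T_2$. Since $|\psi|\le2$, this proves (5.1).

*Step 2. Removing one index.* For a finite set $\mathcal Y$, define the measure
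$$\pi_{\mathcal Y}:=\sum_{y\in\mathcal Y}I_y(\mathcal Y)\delta_y+I_y(\mathcal Y)\,\mu(dy).$$
As in Section 4, for distinct $z,w\notin\mathcal Y$,
$$|D_zF(\mathcal Y)|\le\alpha(z;\mathcal Y):=I_z(\mathcal Y)+\pi_{\mathcal Y}\{y:y\preceq z\},$$
$$|D_{z,w}F(\mathcal Y)|\le\beta(z,w;\mathcal Y):=\mathbf 1\{z\sim w\}I_z(\mathcal Y)I_w(\mathcal Y)+\pi_{\mathcal Y}\{y:y\preceq z,\ y\preceq w\}.$$
Both bounds are set to zero if $z$ or $w$ is absent.

Let $T$ be $T_1$ or $T_2$, and let $T^{(i)}$ be its value when $X_i$ and $X_i'$ are both declared absent. Each of $\Delta_j$ and $\widetilde\Delta_j$ has the form $D_{X_j}F(\mathcal Y)-D_{X_j'}F(\mathcal Y)$. Removing the index $i\ne j$ changes it by a difference of two second order differences. Hence $|T-T^{(i)}|\le Y_i$, where $Y_i$ is the sum of

- boundedly many terms $\alpha(Z_i;\mathcal Y)\,\alpha(Z_i';\mathcal Y')$, and
- for each $j\ne i$, boundedly many terms $\alpha(Z_j;\mathcal Y)\,\beta(Z_j',Z_i;\mathcal Y')$.

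Here $Z_l,Z_l'\in\{X_l,X_l'\}$. The set $\mathcal Y$ or $\mathcal Y'$ in a factor omits the indices of that factor's arguments. For every other index $l$ it contains a prescribed one of $X_l,X_l'$, and it may also omit $i$.

Expand the measures $\pi$. This writes $Y_i$ as a sum and integral over walks
$$(y,Z_i,Z_i',y')\qquad\text{or}\qquad(y,Z_j,Z_j',y',Z_i).$$
The entries $y,y'$ may be missing. When present, each is a sample point or a variable integrated against $\mu$. Consecutive entries are comparable, equal, or *twins*, that is, they are $X_l$ and $X_l'$ for some $l$.

The only possible coincidences within a walk are $Z_l=Z_l'$, $y=y'$, and $y=Z_i$ in the second kind of walk. So the distinct points of each walk are joined by a path. Every point $x$ of the walk carries a factor $I_x(\mathcal Y)$ or $I_x(\mathcal Y')$, because $y\preceq z$ and $I_y=1$ imply $I_z=1$ almost surely.

Put $R:=m^{1/(2p_0+5)}$ for smooth $K$ and $R:=\infty$ for polyhedral $K$. Write $Y_i=Y_i'+Y_i''$, where $Y_i'$ collects the walks contained in $\{G\le R\}$. Then $Y_i''=0$ for polyhedral $K$.

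*Step 3. Moments.* A term of $Y_i''$ or of $(Y_i')^2$ involves at most ten points. Condition on them. Each set $\mathcal Y$ retains at least $n-12$ independent entries. Since $v\le n$, the probability that all the indicators $I_x$ equal one is at most
$$\min_x\Big(1-\frac{v(x)}n\Big)^{(n-12)^+}\le e^{12}\prod_xe^{-v(x)/10}.$$

Now fix a pattern of coincidences among points and indices, and sum over all indices, including $i$. Each distinct index contributes at most a factor $n$, and each distinct sample point has law $\mu/n$. This leaves one factor $1/n\le1/m$ for each pair of twins. So an edge joining comparable points or twins has weight at most $k$.

It follows that $\sum_i\mathbb EY_i''$ is bounded by a constant times finitely many path integrals, each with one vertex in $\{G>R\}$. In $(Y_i')^2$ both walks contain a point of index $i$, so their union is connected and has a spanning tree. Lemma 3.4 gives, for smooth $K$,
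$$\sum_i\mathbb EY_i''\le CmR^{2-p_0},\qquad\sum_i\mathbb E(Y_i')^2\le CmR^9.\tag{5.2}$$
For polyhedral $K$ the second sum is at most $Cm$.

Finally, reveal the pairs $(X_i,X_i')$ one at a time. The $i$th martingale difference of $T$ equals that of $T-T^{(i)}$. Split $T-T^{(i)}$ into two parts, bounded in absolute value by $Y_i'$ and $Y_i''$. Using orthogonality for the first parts and the triangle inequality for the second, we get
$$\mathbb E|T-\mathbb ET|\le\Big(\sum_i\mathbb E(Y_i')^2\Big)^{1/2}+2\sum_i\mathbb EY_i''\le Cm^{1-\gamma}.$$
Together with (5.1), this proves the proposition. ∎

*Proof that $m_\lambda\to\infty$ for bounded $A$.* Translate so that $\mathbf 0\in A$ and $A$ meets $\operatorname{int}K$. The function $u(y):=-\log\int_{K^*}e^{-\xi\cdot y}d\xi$ is smooth on $\operatorname{int}K$, tends to $-\infty$ at $\partial K$, and has gradient in $\operatorname{int}K^*$ [14, Chapter I.3].

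Fix $0\ne\xi\in\partial K^*$. For $j\ge1$, let $z_j$ maximize $u(z)+j\,\xi\cdot z$ over $\overline A\cap\operatorname{int}K$, and put $\nu_j:=\nabla u(z_j)+j\xi$. For $w\in A$ near $z_j$,
$$\nu_j\cdot(w-z_j)\le o(|w-z_j|).\tag{5.3}$$
Choose $r_j$ so that $C_j:=\{y\in K:\nu_j\cdot y\le r_j\}$ has volume $1$.

If $y\in C_j\cap\operatorname{int}K$, then $x:=z_j-\lambda^{-1/d}y$ lies in $A$ for large $\lambda$, by monotonicity of $A$. The set $A\cap Q_x$ is star-shaped about $x$, and $\nu_j\in\operatorname{int}K^*$. So (5.3) confines this set to an $O(\lambda^{-1/d})$ neighborhood of $z_j$ and gives $\limsup v(x)\le\sup\kappa$. By Fatou's lemma, $\liminf m_\lambda$ is at least a positive multiple of
$$\sum_z\Big|\bigcup_{j:\,z_j=z}C_j\Big|,$$
where $z$ runs over the distinct points $z_j$.

This sum is infinite if there are infinitely many such points. Otherwise some $z$ occurs for infinitely many $j$. Along these $j$ we have $\nu_j/j\to\xi$, so $\theta(\nu_j/j)\to\infty$ and $r_j/j\to0$. The volume of $C_j$ in any fixed ball then tends to zero. Since $|C_j|=1$, the union has infinite volume. ∎

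## 6. Proofs of Theorems 1.3, 2.1 and 2.2

*Proof of Theorem 1.3.* In this proof constants may depend on $A$ and $\kappa$. Fix a unit vector $e\in\operatorname{int}K$. Recall that $A^\downarrow\cap Q_x\subset A$ for $x\in A$. Hence almost every $x\in A$ has a unique representation
$$x=y-s\lambda^{-1/d}e,\qquad y\in\partial^+A,\quad s>0,$$
and $d\mu(x)=\lambda^{(d-1)/d}\kappa(x)(\nu\cdot e)\,ds\,d\mathcal H^{d-1}(y)$. Since $[x,(x+y)/2]\subset A$, we have
$$v(x)\ge cs^d.\tag{6.1}$$
Together with $\mathcal H^{d-1}(\partial^+A)<\infty$, this justifies each use of dominated convergence below.

At almost every $y\in\partial^+A$, the sets $\lambda^{1/d}(A-y)$ converge locally to $\mathbb H_\nu$. If $\theta(\nu)=\infty$, Fatou's lemma gives $v(x)\to\infty$. Suppose that $\theta(\nu)<\infty$, and let $x'\in A$ be within $O(\lambda^{-1/d})$ of $y$. As after (5.3), the whole of $A\cap Q_{x'}$ is within $O(\lambda^{-1/d})$ of $y$. Therefore, for fixed $\lambda^{1/d}(x'-y)$, the quantities $v(x)$, $v(x')$ and $\mu(Q_x\cup Q_{x'})$ converge to their values for intensity $\kappa(y)$ on $\mathbb H_\nu$. In particular,
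$$v(x)\to\kappa(y)\theta(\nu)(s\,\nu\cdot e)^d .$$
Integrating $e^{-v}$ gives the limit of the mean.

For the variance, split the double integral in (1.2) according to whether $|x-x'|\le L\lambda^{-1/d}$. The near part, divided by $\lambda^{(d-1)/d}$, converges to the corresponding truncated half-space integral. For the far part we use
$$|\operatorname{cov}(x,x')|\le e^{-(v(x)+v(x'))/2}\big(\mathbf 1\{x\sim x'\}+\mu(Q_x\cap Q_{x'})\big).\tag{6.2}$$
Put $q_L(z):=\rho\{x\preceq z:|x-z|>L\lambda^{-1/d}/2\}$, so that $q_L\le G$. If $x,x'\preceq z$ and $|x-x'|>L\lambda^{-1/d}$, then one of the two points is counted by $q_L(z)$. By Lemma 3.4, for every $R\ge1$ the far part is at most
$$2\int q_L(1+G)\,d\rho\le CR\int q_L\,d\rho+CmR^{2-p_0}.$$
Moreover,
$$\int q_L\,d\rho\le\int\mu\{z\in Q_x:|z-x|>L\lambda^{-1/d}/2\}\,e^{-v(x)/10}\,d\mu(x).$$
For almost every $(y,s)$, the integrand tends to zero as $\lambda\to\infty$ once $L$ is large enough. It is bounded by $Ce^{-cs^d}$. So the far part is $o(\lambda^{(d-1)/d})$ when we let $\lambda\to\infty$, then $L\to\infty$, and then $R\to\infty$.

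By (6.2), Lemma 3.4(a) and Fatou's lemma, the limiting half-space integral converges absolutely. We may therefore let $L\to\infty$ in the near part. Rescaling the intensity $\kappa(y)$ to $1$ turns the integrand at $y$ into $\sigma^2(\nu)\kappa(y)^{(d-1)/d}$.

The bounds on the limit follow from Theorem 1.1. The binomial statement follows from (1.1), because $m_n=O(n^{(d-1)/d})$. ∎

*Proof of Corollaries 2.1 and 2.2.* For $\nu\in\operatorname{int}K^*$ we have, respectively,
$$\theta(\nu)=(d!\,\nu_1\cdots\nu_d)^{-1},\qquad\theta(\nu)=\frac{\omega_{d-1}}d\,(\nu_0^2-|\nu'|^2)^{-d/2}.$$
In both cases the volume preserving linear automorphisms of $K$ act transitively on the half-spaces $\mathbb H_\nu$. Thus the bracket in (1.3) is a fixed function of $\theta(\nu)r^d$, and $\sigma^2(\nu)$ is a fixed multiple of $\theta(\nu)^{-1/d}$. The rest follows from Theorems 1.1–1.3 and Remark (i). ∎

*Proof of Theorem 2.1.* After a reflection and a dilation, $M$ counts the minimal points of a unit intensity Poisson process $\mathcal P$ on $\{y\in K:y_0\le L\}$, with $L\asymp\lambda^{1/d}$. Write $y=sb$, where $b$ lies on the unit hyperboloid, and let $(b,b')$ be the Minkowski product. Then $v(y)\asymp s^d$ and $dy=s^{d-1}ds\,db$. The hyperbolic ball $\{b':(b,b')\le r\}$ has measure comparable to $r^{d-2}$ for $r\ge2$. It follows that $m\asymp L^{d-2}$.

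For $t\le1/8$ with $Lt\ge2$, put
$$Z:=\{sb:s\le t,\ b_0\le Lt\},\qquad\text{so that }|Z|\asymp m\,t^{2(d-1)}.$$
For $z=sb\in Z$, the set
$$\{s'b':1\le s'\le2,\ (b,b')\le1/(4t)\}$$
lies in $z+K$. It also lies in $\{y_0\le L\}$, since $b_0'\le2b_0(b,b')$. Its volume is comparable to $t^{-(d-2)}$, and $v\le C$ on it. The number of minimal points in this set therefore has mean at least $ct^{-(d-2)}$ and second moment at most $Ct^{-2(d-2)}$. By the Paley–Zygmund inequality, this number exceeds $c_1t^{-(d-2)}$ with probability at least $c_1$, for some constant $c_1>0$.

Put $u:=(2\log m\cdot\operatorname{Var}M)^{1/2}$, and choose $t$ so that $c_1t^{-(d-2)}=2u+1$. Then $Lt\to\infty$, and by Theorem 1.1,
$$|Z|\asymp m^{-1/(d-2)}(\log m)^{-(d-1)/(d-2)}.$$
With probability tending to one, $\mathcal P\cap Z=\varnothing$ and $M(\mathcal P)\le\mathbb EM+u$. Hence, for each $z\in Z$, with probability at least $c_1/2$ we have both $\mathcal P\cap Z=\varnothing$ and $M(\mathcal P\cup\{z\})\le\mathbb EM-u$. The Mecke formula gives
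$$\mathbb P[M\le\mathbb EM-u]\ge c_1|Z|/2 .$$
The corresponding normal probability is at most $1/m$, which is $o(|Z|)$. ∎

*Proof of Theorem 2.2.* The set $A$ is monotone. With $\mu$ the intensity measure of $\mathcal P$, we have
$$s(\widehat V-|A|)=M-\int I_x\,d\mu=:F .$$
The Mecke formula gives $\mathbb EF=0$ and
$$\mathbb EF^2=m+\iint e^{-\mu(Q_x\cup Q_y)}\big(\mathbf 1\{x\parallel y\}-2\cdot\mathbf 1\{y\not\preceq x\}+1\big)\,d\mu^2=m ,$$
because the integrand is antisymmetric almost everywhere. Proposition 5.1 gives the rate. If $A$ is bounded, then $m\to\infty$, and $M/m\to1$ in $L^2$ by Theorem 1.1. Slutsky's lemma completes the proof. ∎
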